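\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\sig}{\sigma}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\avg}{avg}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}

\title{A Hard Phase for Stochastic Block Models\\ and Karp's Problem on Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

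\begin{document}
\maketitle

\begin{abstract}
Decelle, Krzakala, Moore and Zdeborov\'a (2011) predicted that the sparse block model with $q\geq5$ communities has a hard phase, in which the communities can be detected but not efficiently. For all large $q$, we derive this prediction from the hardness of a problem with no planted structure: Karp's problem of finding a large independent set in an Erd\H{o}s--R\'enyi graph.

The main result is a reduction. Suppose that an efficient algorithm beats random guessing in the planted $q$-coloring model, at an average degree within an additive constant of the information theoretic threshold. Then an independent set of nearly maximum size $k$ can be found in a sparse random graph in time $C^k$, where $C$ does not grow with the degree. In $\GG(n,1/2)$ such a running time would be polynomial.

The reduction applies to the exact block model with constant $q$ and constant degree, and it crosses the condensation threshold, where quiet planting stops. Its main ingredient is a way to boost an arbitrary detection algorithm by running belief propagation backwards. The hard phase we obtain is adjacent to the information theoretic threshold and does not extend to the Kesten--Stigum bound.
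\end{abstract}

\section{Introduction}
This paper concerns the computational part of the phase diagram of the sparse block model. The model is a basic test case for community detection and for average case complexity, see the surveys~\cite{Abbe,Moore}.

\begin{defn}(\textit{The Stochastic Block Model})
Fix $q\geq 2$ and $a,b\geq0$. A sample from $\GG(n,q,\frac an,\frac bn)$ consists of independent uniform labels $\sig_u\in[q]$ for $u\in[n]$ and a graph $G$ on $[n]$. Given the labels, the edges are independent, and $uv$ is present with probability $a/n$ if $\sig_u=\sig_v$ and $b/n$ otherwise. The case $a=0$ is the \emph{planted coloring} model.
\end{defn}

The average degree and the second eigenvalue of the model are
\[
d=\frac{a+(q-1)b}{q},\qquad \la=\frac{a-b}{a+(q-1)b}.
\]
We state the predictions of~\cite{DKMZ} in the three parts used by Mossel, Sly and Sohn~\cite{MSS}. Detection is defined in Definition~\ref{def:detect}.

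\begin{conj}\label{conj}
Let $a,b,q$ be fixed and $n\to\infty$.
\begin{enumerate}
\item[I.] Above the Kesten--Stigum (KS) bound $d\la^2=1$, communities can be detected efficiently.
\item[II.] If $q\leq4$ and $\la\geq0$, no estimator detects below the KS bound.
\item[III.] If $q\geq5$, there are parameters below the KS bound at which detection is possible, but no efficient algorithm achieves it.
\end{enumerate}
\end{conj}

Part I was proved in~\cite{Mas,MNS18,BLM,AS}. Part II was proved for $q=2$ in~\cite{MNS15}, and for $q=3,4$ and large $d$ in~\cite{MSS}. Two recent preprints~\cite{OAI3,OAI4} settle the corresponding tree problems at every degree, which by the coupling of~\cite{MSS} removes the restriction on $d$. For part III, detection below the KS bound was shown to be possible in~\cite{BMNN,AS}, and the exact threshold for $\la<0$ was found in~\cite{CKPZ}.

What remains is the claim that no efficient algorithm exists. It would imply a separation of complexity classes, so one can only hope to derive it from a hardness assumption. Lower bounds up to the KS bound are known for low degree polynomials~\cite{HS,SW,CMSW}. They extend to general algorithms if one assumes a form of the low degree conjecture for the block model itself~\cite{DHSS,Li}. Reductions from planted clique are known for some dense relatives of the model, such as partial planted colorings with a growing number of colors~\cite{KVWX}. We know of no earlier reduction from another problem that gives a hard phase for the symmetric model with constant $q$ and $d$.

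The closest earlier idea is \emph{quiet planting}~\cite{AC,KZ}. Below the condensation threshold, the planted coloring model is contiguous to the Erd\H{o}s--R\'enyi graph, so any difficulty of coloring the latter is inherited by the former. Juels and Peinado~\cite{JP} argued in the same way for cliques of logarithmic size. However, below condensation the planted coloring cannot be detected at all. Where it can be detected the two models are singular, and it was pointed out in~\cite[Section 3.2]{BCHRV} that quiet planting then gives no conclusion. We show how to pass this point.

\subsection{Main results for the block model}
We use the weakest standard notion of detection, as in~\cite{MSS}.

\begin{defn}\label{def:detect}
An algorithm with input $G$ and output $\hat\sig\in[q]^n$ \emph{detects} for $\GG(n,q,\frac an,\frac bn)$ if
\[
\limsup_{n\to\infty}\frac1n\,\E\Big[\max_{\Gamma\in S_q}\big|\{u:\hat\sig_u=\Gamma(\sig_u)\}\big|\Big]>\frac1q .
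\]
\end{defn}

Our source of hardness is the independent set problem. For large $d$, the largest independent set of $\GG(n,d/n)$ has size about $2n\log d/d$~\cite{Fri}, and the greedy algorithm reaches half of this. The same factor of two appears in $\GG(n,1/2)$, where Karp~\cite{Karp} asked whether it can be improved in polynomial time. The question is open, and the answer is widely believed to be negative. In the sparse case the half-optimal size is known to be a barrier for the Metropolis process~\cite{CE}, local algorithms~\cite{GS,RV} and low degree polynomials~\cite{Wein}.

In $\GG(n,1/2)$ the sets in question have size $k=\Theta(\log n)$. So polynomial time means $e^{O(k)}$, while exhaustive search takes $e^{O(k\log n)}$. In $\GG(n,d/n)$ we have $k=\Theta(n\log d/d)$, and exhaustive search takes $e^{O(k\log d)}$. We therefore formulate the negative answer at constant degree as follows.

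\begin{assumption}(\textit{Karp's problem at constant degree})\label{karp}
There is $\eps_0>0$ such that for every $C$, the following holds for all large enough integers $d$. Any algorithm with running time at most $\exp(Cn\log d/d)$ finds an independent set of size $(2-\eps_0)n\log d/d$ in $\GG(n,d/n)$ only with probability tending to $0$.
\end{assumption}

\begin{thm}\label{thm:gap}
Suppose Assumption~\ref{karp} holds, and let $\Delta,\gamma>0$. Then for all large enough $q$ and all $a,b$ with
\begin{equation}\label{eq:range}
0\leq a\leq b\leq a+(2q+1)\log q+\Delta,
\end{equation}
no algorithm with running time at most $\exp(\gamma n/q)$ detects for $\GG(n,q,\frac an,\frac bn)$.
\end{thm}

For large $q$, the information theoretic threshold of the planted coloring model is $d=(2q-1)\log q-O(1)$, or equivalently $b=(2q+1)\log q-O(1)$. Thus~\eqref{eq:range} reaches past it, and we get part III of Conjecture~\ref{conj} for all large $q$.

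\begin{cor}\label{cor:gap}
Suppose Assumption~\ref{karp} holds, and let $\Delta>0$. For all large enough $q$, in the planted coloring model with
\[
(2q-1)\log q\leq d\leq(2q-1)\log q+\Delta
\]
detection is information theoretically possible but cannot be done in time $e^{n/q}$. The same holds on a nonempty open set of parameters with $a>0$. All these parameters are below the KS bound.
\end{cor}

Both statements follow from an unconditional reduction.

\begin{thm}\label{thm:red}
For every $\eps\in(0,1)$ there is $q_0$ such that the following holds for $q\geq q_0$ and $0\leq\Delta\leq q$. Let $a,b$ satisfy~\eqref{eq:range}, and suppose that an algorithm with running time $T(n)$ detects for $\GG(n,q,\frac an,\frac bn)$. Put
\[
d_0=\lfloor(2q-1)\log q\rfloor-2 .
\]
Then there is an algorithm with running time at most
\[
T(n)\exp\Big(\Big(\frac\Delta2+\frac{20}{\eps}\Big)\frac nq\Big)
\]
that finds an independent set of size $(1-\eps)n/q$ in $\GG(n,d_0/n)$ with probability not tending to $0$.
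\end{thm}

Here $1/q$ is asymptotic to $2\log d_0/d_0$ as $q\to\infty$, so the set found is nearly maximum. We add three remarks.
\begin{itemize}
\item The detection algorithm is a black box. It need not be robust or stable, its advantage may be any positive constant, and it need only succeed for infinitely many $n$.
\item Assumption~\ref{karp} asks only for the hardness of nearly optimal sets. On the other hand, it is quantitative. It is stronger than assuming that the problem takes time $e^{\Omega(n)}$ for each fixed $d$, and we do not claim that it follows from the corresponding statement for $\GG(n,1/2)$.
\item Suppose that Assumption~\ref{karp} holds with the time bound $\exp(cn\log^2d/d)$ for some $c>0$, so that exhaustive search is optimal up to a constant in the exponent. Then one can take $\Delta=\gamma=\frac c4\log q$ in Theorem~\ref{thm:gap}.
\end{itemize}

\emph{Open problems.} Our results show that a hard phase exists, but they do not find its extent.
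\begin{itemize}
\item For planted coloring the KS bound is $d=(q-1)^2$, far above our range. Can a reduction reach it, or even reach $d=(2+\delta)q\log q$?
\item Is there a similar reduction for $\la>0$, or for small values such as $q=5$?
\item Does a hard phase follow from $e^{\Omega(n)}$ hardness of Karp's problem, with no control on the exponent?
\end{itemize}

\section{Proof overview}
By deleting and adding random edges, we may assume that the given algorithm detects for a planted coloring model $\GG(n,q,0,\frac Bn)$ with $B$ slightly above the threshold. Two things must then be done. We have to make an input for this algorithm out of an Erd\H{o}s--R\'enyi graph, and we have to turn its very weak output into an independent set. For each we can afford a factor $e^{O(n/q)}$ in the running time.

\subsection{Crossing the condensation threshold}
The degree $d_0$ is just below condensation. By contiguity we may treat the input as a planted graph with a hidden coloring $\sig$. To reach the parameter $B$ we need $O(n)$ more edges that respect $\sig$, and we add them blindly. Each respects $\sig$ with probability about $1-1/q$, so all of them do with probability $e^{-O(n/q)}$. On that event the new graph is a sample from the block model in the detectable regime. This step is carried out in Section~\ref{sec:couple}.

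\subsection{Running belief propagation backwards}
The second step is the main one. Below the KS bound a small overlap cannot be improved by belief propagation, which contracts it to zero. We turn this contraction to our advantage.

\begin{defn}
A \emph{classifier} is an algorithm that maps a graph on $[n]$ to a function $\tau:[n]\to[K]$, where $K$ does not depend on $n$. The sets $\tau^{-1}(t)$ are its \emph{cells}. We write $\mu_\tau$ for the empirical law of the pairs $(\tau_v,\sig_v)$, $v\in[n]$.
\end{defn}

For a probability measure $\mu$ on $[K]\times[q]$, let $\mu(t)=\sum_c\mu(t,c)$ and $\pi_t(c)=\mu(t,c)/\mu(t)$. Cells with $\mu(t)=0$ are omitted from all sums. Define
\begin{equation}\label{eq:def:x}
x_c(\mu)=q\sum_t\mu(t)\pi_t(c)^2,\qquad
\chi(\mu)=\sum_{c}x_c(\mu)-1=q\sum_{t,c}\mu(t)\Big(\pi_t(c)-\frac1q\Big)^2 .
\end{equation}
These are continuous functions of $\mu$, and $0\leq\chi\leq q-1$. If the communities have equal sizes and every vertex draws a guess from the law $\pi_t$ of its cell, then $x_c$ is the expected fraction of community $c$ that guesses correctly.

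In Theorem~\ref{thm:boost} and in Sections~\ref{sec:boost} and~\ref{sec:ind} we assume that
\begin{equation}\label{eq:standing}
(G,\sig)\sim\GG\Big(n,q,0,\frac Bn\Big),\qquad d=\Big(1-\frac1q\Big)B,\qquad 1.9\,q\log q\leq d\leq3q\log q,
\end{equation}
and we set
\[
x_\star=\frac qd(\log q-7).
\]

\begin{thm}\label{thm:boost}
Let $q$ be larger than an absolute constant. If an algorithm with running time $T(n)$ detects for the model~\eqref{eq:standing}, then there is a classifier $\tau$ with running time $n^{O(1)}T(n)$ such that
\[
\limsup_{n\to\infty}\P\Big(\max_c x_c(\mu_\tau)>x_\star\Big)>0 .
\]
\end{thm}

At $d\approx2q\log q$ we have $x_\star\approx1/2$. So any advantage at all can be raised to knowledge of about half of a community.

To see why, detach a vertex $u$ from the graph and reattach it to other vertices of our choice. The way the classifier's answer at $u$ responds to a neighbor $v$ is an efficiently computable feature of $v$. A bounded number of such features account for all that the classifier learns about $\sig_u$ from its neighbors. Hence the old classifier is no better than one step of belief propagation applied to the new features. That step loses a factor of two unless some $x_c$ exceeds $x_\star$, so the new features are substantially better than the old classifier. This cannot go on forever.

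The features are chosen by an energy increment argument, as in the weak regularity lemma~\cite{FK} and its complexity theoretic version~\cite{TTV}. The contraction estimate is in the spirit of robust reconstruction~\cite{JM}. The use of belief propagation in the forward direction to improve a black box estimate goes back to~\cite{MNS16}.

Half of a community is also the amount needed to identify the rest of it as its set of non-neighbors. The two thresholds differ by $O(n/d)$ vertices, and these can be guessed at a cost of $O(\log q)$ bits each, which is $O(n/q)$ in total. This is done in Section~\ref{sec:ind}.

\medskip
\textbf{Notations:} Logarithms are natural, $\avg$ is a uniform average, and $|p|$ is the Euclidean norm of a vector $p$. We write $V_c=\{v:\sig_v=c\}$. We call $\sig$ \emph{balanced} if every $|V_c|$ is within $n^{2/3}$ of $n/q$, which holds with probability $1-o(1)$. Asymptotic notation in the proofs refers to $n\to\infty$ with all else fixed. Algorithms may toss coins of any prescribed bias. Running times are worst case over graphs on $[n]$, and bounds on them are required only for large $n$.

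\section{Boosting a detection algorithm}\label{sec:boost}
In this section we prove Theorem~\ref{thm:boost}. Throughout, $\la=-1/(q-1)$. For a probability vector $p$ on $[q]$ and a label $c$, define the score
\[
h(p,c)=2q\,p(c)-q|p|^2-1 .
\]
Then $|h|\leq2q$, and for every probability vector $\pi$,
\begin{equation}\label{eq:score}
\sum_c\pi(c)h(p,c)=q|\pi|^2-1-q|p-\pi|^2 .
\end{equation}
For $z\in[0,\infty)^q$ let $\bar z=\avg_cz_c$ and $\psi(z)=\avg_c(z_c-\bar z)^2/\bar z$, with $\psi(0)=0$. The function $\psi$ is continuous and homogeneous of degree one, and $0\leq\psi(z)\leq(q-1)\bar z$. Taking $\pi=z/(q\bar z)$ in~\eqref{eq:score} shows that for every $p$,
\begin{equation}\label{eq:best}
\avg_c\,z_c\,h(p,c)\leq\psi(z).
\end{equation}

\subsection{One step of belief propagation}
Given $\mu$, let $N\sim\mathrm{Poi}(d)$, and let $t_1,t_2,\ldots$ be independent cells with law $\mu(\cdot)$, independent of $N$. Define
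\begin{equation}\label{eq:def:Z}
Z_c=\prod_{i=1}^N\frac{q}{q-1}\big(1-\pi_{t_i}(c)\big),\qquad \chi^+(\mu)=\E\,\psi(Z).
\end{equation}
By homogeneity, the contribution of $N=k$ to $\chi^+(\mu)$ is
\[
\P(N=k)\Big(\frac q{q-1}\Big)^k\sum_{t_1,\ldots,t_k}\psi\Big(\Big(\prod_{i\leq k}\big(\mu(t_i)-\mu(t_i,c)\big)\Big)_{c\in[q]}\Big).
\]
This is continuous in $\mu$ and at most $\P(N=k)(q-1)(\frac q{q-1})^k$. So for fixed $K$, the function $\chi^+$ is bounded and uniformly continuous.

\begin{lemma}\label{lem:contract}
Let $q$ be large, and suppose that the marginal of $\mu$ on $[q]$ is uniform. Then $\chi^+(\mu)\leq q-1$. If also $\max_cx_c(\mu)\leq x_\star$, then $\chi^+(\mu)\leq\chi(\mu)/2$.
\end{lemma}
\begin{proof}
Put $y_t(c)=q\pi_t(c)-1$. The factors in~\eqref{eq:def:Z} are $1+\la y_{t_i}(c)$, and $\E y_{t_1}(c)=0$. Hence $\E Z_c=1$, which gives the first claim.

Let $r=d\la^2$, $\chi=\chi(\mu)$ and $\Sigma_{cc'}=r\,\E[y_{t_1}(c)y_{t_1}(c')]$. Since $N$ is Poisson,
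\[
\E Z_cZ_{c'}=\exp(\Sigma_{cc'}).
\]
The matrix $\Sigma$ is positive semidefinite and its rows sum to zero. Its diagonal entries are $\Sigma_{cc}=r(qx_c-1)$, so $\tr\Sigma=qr\chi$. For large $q$,
\[
\Sigma_{cc}\leq rqx_\star=\Big(\frac q{q-1}\Big)^2(\log q-7)\leq \ell,\qquad\text{where }\ell:=\log q-6,
\]
and therefore every entry of $\Sigma$ is at most $\ell$. For $v\in\mathbb R^q$, Jensen's inequality gives
\[
v^\top\Sigma v=rq^2\,\E\Big(\sum_c\pi_{t_1}(c)(v_c-\bar v)\Big)^2\leq rq^2\avg_c(v_c-\bar v)^2\leq rq|v|^2 .
\]
It follows that $\tr\Sigma^2\leq rq\tr\Sigma=q^2r^2\chi$.

The function $(e^z-1-z)/z^2=\int_0^1(1-u)e^{uz}\,du$ is increasing, so
\[
\Var\bar Z=\avg_{c,c'}\big(e^{\Sigma_{cc'}}-1-\Sigma_{cc'}\big)\leq\frac{e^\ell}{\ell^2}\cdot\frac{\tr\Sigma^2}{q^2}\leq\frac{e^\ell r^2}{\ell^2}\,\chi .
\]
Also, by convexity of the exponential,
\[
\E\avg_c(Z_c-1)^2=\avg_c\big(e^{\Sigma_{cc}}-1\big)\leq\frac{e^\ell r}{\ell}\,\chi .
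\]
When $\bar Z\geq1/2$ we have $\psi(Z)\leq2\avg_c(Z_c-1)^2$. When $\bar Z<1/2$ we have $\psi(Z)\leq q/2$, and this event has probability at most $4\Var\bar Z$. Hence
\[
\chi^+(\mu)\leq\Big(2\frac r\ell+2q\frac{r^2}{\ell^2}\Big)e^\ell\chi .
\]
For large $q$ we have $r\leq4\log q/q$ and $\ell\geq\frac12\log q$, so $r/\ell\leq8/q$. As $e^\ell=qe^{-6}$, the right hand side is at most $144e^{-6}\chi\leq\chi/2$.
\end{proof}

\subsection{One step backwards}
Call a classifier \emph{admissible} if its running time is $n^{O(1)}T(n)$.

\begin{prop}\label{prop:back}
For every admissible classifier $\tau$ and every $\eta>0$, there is an admissible classifier $\tau'$ such that
\[
\E\chi(\mu_\tau)\leq\E\chi^+(\mu_{\tau'})+\eta+o(1).
\]
\end{prop}
\begin{proof}
Let $\tau$ have $K$ cells, and let $\omega$ denote its coins. We use three large constants $L$, $k_0$ and $M_0$, chosen in this order.

\smallskip
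\emph{Step 1: writing $\chi$ as the score of a prediction.}
Let $u,w_1,\ldots,w_L$ be independent uniform vertices. Let $\hat\pi_t$ be the empirical law of the labels $\sig_{w_j}$ over those $j$ with $\tau_{w_j}=t$, or the uniform law if there is no such $j$. Condition on $(G,\sig,\omega)$ and write $\mu=\mu_\tau$. The number $L_t$ of these $j$ is $\mathrm{Bin}(L,\mu(t))$, so
\[
\E|\hat\pi_t-\pi_t|^2\leq\E\frac2{L_t+1}\leq\frac2{L\mu(t)} .
\]
Averaging over $u$ and using~\eqref{eq:score}, we get
\begin{equation}\label{eq:step1}
\E\chi(\mu_\tau)\leq\E\,h(\hat\pi_{\tau_u},\sig_u)+\frac{2qK}L .
\end{equation}
Choose $L$ so that the last term is at most $\eta/3$.

\smallskip
\emph{Step 2: resampling the neighborhood of $u$.}
Let $V'=[n]\setminus\{u\}$, and let $H$ be $G$ with the edges at $u$ removed. For a tuple $\mathbf v=(v_1,\ldots,v_k)$ of vertices of $V'$, join $u$ to $v_1,\ldots,v_k$ in $H$ and run $\tau$ with coins $\omega$ on the resulting graph. Let
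\[
F(\mathbf v)\in[K]^{L+1}
\]
list the values of the output at $u,w_1,\ldots,w_L$. The function $F$ is symmetric in its arguments, and it can be evaluated without knowing any labels.

Let $\EE=(u,w_1,\ldots,w_L,\omega,H,(\sig_v)_{v\in V'})$. With probability $1-o(1)$, no $w_j$ equals $u$ and every label occurs $n/q+O(n^{2/3})$ times in $V'$. We restrict to such $\EE$, at the cost of an error $o(1)$. Then $\hat\pi_{\tau_u}=p(\mathbf v)$, where $\mathbf v$ lists the neighbors of $u$ and $p(\mathbf v)$ is a function of $F(\mathbf v)$ and $\EE$.

Given $\EE$, the label $\sig_u$ is uniform. Given also $\sig_u=c$, each $v\in V'$ with $\sig_v\neq c$ is a neighbor of $u$ independently with probability $B/n$. Up to $o(1)$ in total variation, the neighbors are therefore $N\sim\mathrm{Poi}(d)$ independent uniform samples from $V'\setminus V_c$. Choose $k_0\geq1$ with $2q\,\P(N>k_0)\leq\eta/3$. Then
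\begin{equation}\label{eq:step2}
\E\big[h(\hat\pi_{\tau_u},\sig_u)\,\big|\,\EE\big]\leq\sum_{k=0}^{k_0}\P(N=k)\avg_{\mathbf v\in(V')^k}\avg_c\Big[h(p(\mathbf v),c)\prod_{i=1}^k\frac{q\,\one\{\sig_{v_i}\neq c\}}{q-1}\Big]+\frac\eta3+o(1).
\end{equation}

\smallskip
\emph{Step 3: the new classifier.}
A \emph{probe} consists of a uniform $k\in[k_0]$ and independent uniform vertices $v_2,\ldots,v_k\in V'$. Its \emph{value} at $v\in V'$ is $F(v,v_2,\ldots,v_k)$. The classifier $\tau'$ samples $u,w_1,\ldots,w_L,\omega$, a sequence of $M_0$ independent probes, and a uniform $M\in\{0,\ldots,M_0-1\}$. It assigns to each $v\in V'$ the list of values of the first $M$ probes at $v$, and it puts $u$ in an arbitrary cell. It has boundedly many cells and makes at most $nM_0$ calls to $\tau$, so it is admissible.

Partition $V'$ according to the values of the first $j$ probes. Let $\pi_v^j$ be the empirical law of the labels in the part containing $v$, and let $e_j=\avg_{v\in V'}|\pi^j_v|^2\in[0,1]$. The partitions are nested, so
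\[
e_{j+1}-e_j=\avg_{v\in V'}|\pi^{j+1}_v-\pi^j_v|^2,\qquad\text{and hence}\qquad\E\sqrt{e_{M+1}-e_M}\leq M_0^{-1/2}.
\]
Let $g:V'\to[-2q,2q]$ be any function that depends on $v$ only through the value of probe $M+1$ at $v$. Then $g$ is constant on the parts of partition $M+1$. So for every $c$,
\begin{equation}\label{eq:regular}
\Big|\avg_v\big(\one\{\sig_v=c\}-\pi^M_v(c)\big)g(v)\Big|=\Big|\avg_v\big(\pi^{M+1}_v(c)-\pi^M_v(c)\big)g(v)\Big|\leq2q\sqrt{e_{M+1}-e_M}.
\end{equation}

\smallskip
\emph{Step 4: replacing labels by their averages.}
In the $k$th term of~\eqref{eq:step2}, replace $\one\{\sig_{v_i}\neq c\}$ by $1-\pi^M_{v_i}(c)$, for one index $i$ at a time. To bound the effect of one replacement, fix the other $k-1$ vertices. The remaining factors of the product are then constants, and they contribute at most $2^k$ together with the normalization of the $i$th factor. The function $v_i\mapsto h(p(\mathbf v),c)$ is bounded by $2q$ and depends only on the value at $v_i$ of the probe formed by the other $k-1$ vertices.

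Those vertices are averaged uniformly. They have the law of probe $M+1$ conditioned to have size $k$, an event of probability $1/k_0$ that is independent of $\EE$, $M$ and the first $M$ probes. By~\eqref{eq:regular}, one replacement changes the term by at most $2^{k_0}\cdot2qk_0M_0^{-1/2}$ in expectation. Choose $M_0$ so that $k_0$ times this quantity is at most $\eta/3$.

After all replacements the product in~\eqref{eq:step2} has become
\[
Z_c(\mathbf v)=\prod_{i=1}^k\frac q{q-1}\big(1-\pi^M_{v_i}(c)\big).
\]
By~\eqref{eq:best} and $\psi\geq0$, the sum in~\eqref{eq:step2} is now at most
\[
\sum_{k\geq0}\P(N=k)\avg_{\mathbf v\in(V')^k}\psi(Z(\mathbf v))=\chi^+(\mu'),
\]
where $\mu'$ is the empirical law of $(\tau'_v,\sig_v)$ over $v\in V'$. Since $\mu'$ is within $O(1/n)$ of $\mu_{\tau'}$, we have $\chi^+(\mu')=\chi^+(\mu_{\tau'})+o(1)$. Together with~\eqref{eq:step1} and~\eqref{eq:step2}, this proves the proposition.
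\end{proof}

\subsection{Proof of Theorem~\ref{thm:boost}}
Define
\[
\chi^\star=\sup_{\tau\text{ admissible}}\ \limsup_{n\to\infty}\E\chi(\mu_\tau)\leq q-1 .
\]
The detection algorithm $\hat\sig$ is an admissible classifier with $q$ cells. With $\mu=\mu_{\hat\sig}$, the fraction of vertices that it labels correctly, under any permutation, is at most
\[
\sum_t\mu(t)\max_c\pi_t(c)\leq\frac1q+\sqrt{\chi(\mu)/q},
\]
by~\eqref{eq:def:x} and the Cauchy--Schwarz inequality. Hence $\chi^\star>0$.

Let $\eta=\chi^\star/10$. Choose an admissible $\tau$ with $\limsup\E\chi(\mu_\tau)\geq\chi^\star-\eta$, and let $\tau'$ be given by Proposition~\ref{prop:back}. The number $K'$ of cells of $\tau'$ is fixed, and the set of measures on $[K']\times[q]$ with $\max_cx_c\leq x_\star$ is compact. By Lemma~\ref{lem:contract} and continuity, every $\mu$ whose marginal on $[q]$ is close enough to uniform satisfies
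\[
\chi^+(\mu)\leq\tfrac12\chi(\mu)+q\,\one\Big\{\max_cx_c(\mu)>x_\star\Big\}+\eta .
\]
This applies to $\mu_{\tau'}$ with probability $1-o(1)$, and $\chi^+$ is bounded. Since $\tau'$ is admissible, we conclude that
\[
\chi^\star-\eta\leq\tfrac12\chi^\star+q\limsup_{n\to\infty}\P\Big(\max_cx_c(\mu_{\tau'})>x_\star\Big)+2\eta .
\]
So the upper limit is at least $\chi^\star/(5q)$, and $\tau'$ is the required classifier.\qed

\section{From half of a community to an independent set}\label{sec:ind}
We continue to assume~\eqref{eq:standing}. Fix $\eps\in(0,1)$ and put
\[
s=\Big\lceil\Big(\log q+\frac8\eps\Big)\frac nd\Big\rceil,\qquad m=\Big\lceil\frac{\eps n}{2q}\Big\rceil .
\]
We take $q$ large enough, in terms of $\eps$, that $s\leq0.6\,n/q$ for large $n$ and $d\geq q\log(9q)$.

Say that $(G,\sig)$ is \emph{expanding} if $\sig$ is balanced and, for every $c$ and every $S\subseteq V_c$ of size $s$, fewer than $m$ vertices outside $V_c$ have no neighbor in $S$.

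\begin{lemma}\label{lem:expand}
With probability $1-o(1)$, the pair $(G,\sig)$ is expanding.
\end{lemma}
\begin{proof}
Condition on a balanced $\sig$ and fix $c$. There are at most $2^{|V_c|}\leq e^{n/q}$ choices of $S$. There are at most $(en/m)^m\leq(2eq/\eps)^m$ sets of $m$ vertices outside $V_c$. Since $B\geq d$, a given such set has no edge to $S$ with probability at most
\[
e^{-Bsm/n}\leq\exp\big(-m(\log q+8/\eps)\big).
\]
Using $1+\log(2/\eps)\leq2/\eps$, the union bound over all choices is at most $q\exp(n/q-6m/\eps)\leq qe^{-2n/q}$.
\end{proof}

Given a graph $G$ and a map $\tau:[n]\to[K]$, consider the following polynomial time procedure.
\begin{enumerate}
\item Choose $(s_t)_{t\in[K]}$ uniformly from $\{0,\ldots,n\}^K$, and let $s'=\sum_ts_t$. If $s'>s$, or if some $s_t$ exceeds the size of cell $t$, output the empty set.
\item Choose a uniform subset of size $s_t$ from each cell $t$. Add a uniform set of $s-s'$ further vertices, and call the result $S$.
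\item Let $W$ be the set of vertices with no neighbor in $S$. Find a maximal matching in $G[W]$, and output the unmatched vertices of $W$.
\end{enumerate}
The output is always an independent set of $G$.

\begin{lemma}\label{lem:guess}
Suppose that $(G,\sig)$ is expanding and $\max_cx_c(\mu_\tau)>x_\star$. For large $n$, the procedure outputs a set of size at least $(1-\eps)n/q$ with probability at least $\exp(-16n/(\eps q))$.
\end{lemma}
\begin{proof}
Fix $c$ with $x_c(\mu_\tau)>x_\star$. Suppose first that $S\subseteq V_c$. As $V_c$ is independent, $W\supseteq V_c$, and $j=|W\setminus V_c|$ is less than $m$. Every edge of the matching has an endpoint outside $V_c$, so the matching has at most $j$ edges. The output therefore has size at least $|V_c|+j-2j\geq|V_c|-m\geq(1-\eps)n/q$.

It remains to bound the probability that $S\subseteq V_c$. Let $m_t$ be the number of vertices of $V_c$ in cell $t$, and write $\rho_t=\pi_t(c)$ for their proportion in the cell. Then
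\[
\sum_tm_t\rho_t=\frac nq\,x_c(\mu_\tau)>(\log q-7)\frac nd .
\]
So there are integers $0\leq s_t\leq\lceil m_t\rho_t\rceil\leq m_t$ whose sum $s'$ satisfies
\[
0\leq s-s'\leq\Big(7+\frac8\eps\Big)\frac nd+1 .
\]
The first step of the procedure picks these integers with probability $(n+1)^{-K}$.

We use the bound $\binom ij/\binom{i'}j\geq(i/(ei'))^j$ for $j\leq i\leq i'$. The subsets chosen from the cells all lie in $V_c$ with probability at least $\prod_t(\rho_t/e)^{s_t}$, the product being over cells with $m_t\geq1$. Since $\rho(1+\log(1/\rho))\leq1$ and $\rho_t\geq1/n$ for these cells,
\[
\sum_ts_t\Big(1+\log\frac1{\rho_t}\Big)\leq\sum_t(m_t\rho_t+1)\Big(1+\log\frac1{\rho_t}\Big)\leq|V_c|+K(1+\log n).
\]
Given this, the $s-s'$ further vertices lie in $V_c$ with probability at least
\[
\Big(\frac{|V_c|-s}{en}\Big)^{s-s'}\geq(9q)^{-(s-s')}\geq\frac1{9q}\exp\Big(-\Big(7+\frac8\eps\Big)\frac nq\Big),
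\]
where we used $s\leq0.6\,n/q$ and $d\geq q\log(9q)$. Multiplying the three bounds gives
\[
\P(S\subseteq V_c)\geq\exp\Big(-\Big(8+\frac8\eps+o(1)\Big)\frac nq\Big),
\]
which proves the lemma because $\eps<1$.
\end{proof}

\section{Coupling the block model to the random graph}\label{sec:couple}
In this section we prove Theorem~\ref{thm:red}, Theorem~\ref{thm:gap} and Corollary~\ref{cor:gap}. We use two published results. The second is needed only for the corollary.

\begin{thm}[\cite{BCHRV,CKM}]\label{thm:contig}
For large $q$, let $0<d_0\leq(2q-1)\log q-2$ and $b_0=d_0q/(q-1)$. Then a sequence of graph properties has probability tending to $0$ under $\GG(n,q,0,\frac{b_0}n)$ if and only if it does under $\GG(n,d_0/n)$.
\end{thm}

Contiguity below the condensation threshold is proved in~\cite{CKM}. By~\cite{BCHRV}, that threshold is $(2q-1)\log q-2\log2$ up to an error that vanishes as $q\to\infty$. The models of~\cite{CKM} have a $\mathrm{Poi}(d_0n/2)$ number of edges, but they are within $o(1)$ of ours in total variation. Indeed, given the labels and the number of edges, both versions are uniform on the allowed graphs. Given the labels, our number of edges is binomial with success probability $O(1/n)$, and its mean differs from $d_0n/2$ by a quantity bounded in probability.

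\begin{thm}[{\cite[Theorem 1]{BMNN}}]\label{thm:it}
Detection is information theoretically possible if
\[
d>\frac{2q\log q}{(1+(q-1)\la)\log(1+(q-1)\la)+(q-1)(1-\la)\log(1-\la)} .
\]
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
Let
\[
B=\lceil(2q+1)\log q+\Delta\rceil+1,\qquad b_0=\frac{d_0q}{q-1}.
\]
For large $q$ we have $(2q+1)\log q-4\leq b_0<B$, so $B-b_0\leq\Delta+6$. Since $\Delta\leq q$, the degree $(1-1/q)B$ satisfies~\eqref{eq:standing}.

We first obtain a detection algorithm for $\GG(n,q,0,\frac Bn)$. Given a sample from this model, keep each edge with probability $(b-a)/(B(1-a/n))$, which is at most $1$ for large $n$ by~\eqref{eq:range}. Then add each pair of vertices as an edge independently with probability $a/n$. The result is a sample from $\GG(n,q,\frac an,\frac bn)$ with the same labels, and we run the given algorithm on it. Theorem~\ref{thm:boost} now provides a classifier $\tau$ with running time $n^{O(1)}T(n)$.

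Let $G_0$ be the input graph, and define $p$ by $(1-b_0/n)(1-p)=1-B/n$. A \emph{trial} samples $R\sim\GG(n,p)$, runs $\tau$ on $G_0\cup R$, and applies the procedure of Section~\ref{sec:ind} to $G_0\cup R$ and the output of $\tau$. The result is independent in $G_0\cup R$, and hence in $G_0$. Our algorithm performs
\[
\Big\lceil n\exp\Big(\Big(\frac\Delta2+\frac{19}\eps\Big)\frac nq\Big)\Big\rceil
\]
independent trials and returns the largest set found. Its running time is as claimed.

Suppose first that $(G_0,\sig)\sim\GG(n,q,0,\frac{b_0}n)$. Split $R$ into the set $R_=$ of edges inside communities and the set $R_{\neq}$ of edges between them. These are independent given $(G_0,\sig)$. With $G=G_0\cup R_{\neq}$, the pair $(G,\sig)$ has exactly the law $\GG(n,q,0,\frac Bn)$.

Let $\mathcal A$ be the event that $(G,\sig)$ is expanding and that the output of $\tau$ on $G$ satisfies $\max_cx_c(\mu_\tau)>x_\star$. By Theorem~\ref{thm:boost} and Lemma~\ref{lem:expand}, there is $\alpha>0$ such that $\P(\mathcal A)\geq2\alpha$ for infinitely many $n$. For these $n$, with probability at least $\alpha$ the pair $(G_0,\sig)$ satisfies
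\[
\P(\mathcal A\mid G_0,\sig)\geq\alpha .
\]
Fix such a pair. Then $\sig$ is balanced, so
\[
\P(R_==\emptyset\mid G_0,\sig)=(1-p)^{\sum_c\binom{|V_c|}2}=\exp\Big(-\big(B-b_0+o(1)\big)\frac n{2q}\Big).
\]
This event is conditionally independent of $\mathcal A$, and on it $G_0\cup R=G$. By Lemma~\ref{lem:guess}, one trial finds an independent set of size $(1-\eps)n/q$ with probability at least
\[
\alpha\exp\Big(-\Big(\frac\Delta2+3+\frac{16}\eps+o(1)\Big)\frac nq\Big)\geq\exp\Big(-\Big(\frac\Delta2+\frac{19}\eps\Big)\frac nq\Big)
\]
for large $n$. So some trial succeeds with probability at least $1-e^{-n}$.

Let $\mathcal S_n$ be the set of graphs on which our algorithm succeeds with probability at least $1/2$. We have shown that the probability of $\mathcal S_n$ under $\GG(n,q,0,\frac{b_0}n)$ does not tend to $0$. By Theorem~\ref{thm:contig}, neither does its probability under $\GG(n,d_0/n)$.
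\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
We may assume that $\eps_0<1$. Let $\eps=\eps_0/4$ and $C=3(\gamma+\Delta/2+20/\eps)$. As $q\to\infty$ we have $q\log d_0/d_0\to1/2$, so for large $q$,
\[
\frac{1-\eps}q\geq(2-\eps_0)\frac{\log d_0}{d_0}\qquad\text{and}\qquad\frac1q\leq\frac{3\log d_0}{d_0}.
\]
Suppose that detection is possible in time $\exp(\gamma n/q)$. Theorem~\ref{thm:red} then gives an algorithm with running time $\exp(Cn\log d_0/d_0)$ that finds an independent set of size $(2-\eps_0)n\log d_0/d_0$ with probability not tending to $0$. Since $C$ does not depend on $q$, this contradicts Assumption~\ref{karp} once $q$ is large.

The third remark after Theorem~\ref{thm:red} follows in the same way. There $\gamma+\Delta/2=\frac{3c}8\log q$, while $cq\log^2d_0/d_0$ is asymptotic to $\frac c2\log q$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
For $a=0$ we have $\la=-1/(q-1)$, and the bound in Theorem~\ref{thm:it} equals $2\log q/\log\frac q{q-1}$. This is less than $(2q-1)\log q$, because $\log\frac q{q-1}>\frac2{2q-1}$. So detection is possible throughout the stated range of $d$.

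In that range, $b=dq/(q-1)<(2q+1)\log q+\Delta+1$ for large $q$. Theorem~\ref{thm:gap}, applied with $\Delta+1$ and $\gamma=1$, rules out detection in time $e^{n/q}$. Also $d\la^2=d/(q-1)^2<1$. All three conclusions rest on strict inequalities between functions that are continuous in $(a,b)$, so they persist for nearby parameters with $a>0$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Abbe} E. Abbe. Community detection and stochastic block models: recent developments. \emph{J. Mach. Learn. Res.} 18, 2018.
\bibitem{AS} E. Abbe and C. Sandon. Proof of the achievability conjectures for the general stochastic block model. \emph{Comm. Pure Appl. Math.} 71, 2018.
\bibitem{AC} D. Achlioptas and A. Coja-Oghlan. Algorithmic barriers from phase transitions. \emph{FOCS}, 2008.
\bibitem{BMNN} J. Banks, C. Moore, J. Neeman and P. Netrapalli. Information-theoretic thresholds for community detection in sparse networks. \emph{COLT}, 2016. arXiv:1607.01760.
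\bibitem{BCHRV} V. Bapst, A. Coja-Oghlan, S. Hetterich, F. Ra{\ss}mann and D. Vilenchik. The condensation phase transition in random graph coloring. \emph{Comm. Math. Phys.} 341, 2016. arXiv:1404.5513.
\bibitem{BLM} C. Bordenave, M. Lelarge and L. Massouli\'e. Non-backtracking spectrum of random graphs: community detection and non-regular Ramanujan graphs. \emph{FOCS}, 2015.
\bibitem{CMSW} B. Chin, E. Mossel, Y. Sohn and A. S. Wein. Stochastic block models with many communities and the Kesten--Stigum bound. arXiv:2503.03047, 2025.
\bibitem{CE} A. Coja-Oghlan and C. Efthymiou. On independent sets in random graphs. \emph{Random Structures Algorithms} 47, 2015.
\bibitem{CKM} A. Coja-Oghlan, T. Kapetanopoulos and N. M\"uller. The replica symmetric phase of random constraint satisfaction problems. \emph{Combin. Probab. Comput.} 29, 2020. arXiv:1802.09311.
\bibitem{CKPZ} A. Coja-Oghlan, F. Krzakala, W. Perkins and L. Zdeborov\'a. Information-theoretic thresholds from the cavity method. \emph{Adv. Math.} 333, 2018.
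\bibitem{DKMZ} A. Decelle, F. Krzakala, C. Moore and L. Zdeborov\'a. Asymptotic analysis of the stochastic block model for modular networks and its algorithmic applications. \emph{Phys. Rev. E} 84, 2011.
\bibitem{DHSS} J. Ding, Y. Hua, L. Slot and D. Steurer. Low degree conjecture implies sharp computational thresholds in stochastic block model. arXiv:2502.15024, 2025.
\bibitem{Fri} A. Frieze. On the independence number of random graphs. \emph{Discrete Math.} 81, 1990.
\bibitem{FK} A. Frieze and R. Kannan. Quick approximation to matrices and applications. \emph{Combinatorica} 19, 1999.
\bibitem{GS} D. Gamarnik and M. Sudan. Limits of local algorithms over sparse random graphs. \emph{Ann. Probab.} 45, 2017.
\bibitem{HS} S. B. Hopkins and D. Steurer. Efficient Bayesian estimation from few samples: community detection and related problems. \emph{FOCS}, 2017.
\bibitem{JM} S. Janson and E. Mossel. Robust reconstruction on trees is determined by the second eigenvalue. \emph{Ann. Probab.} 32, 2004.
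\bibitem{JP} A. Juels and M. Peinado. Hiding cliques for cryptographic security. \emph{Des. Codes Cryptogr.} 20, 2000.
\bibitem{Karp} R. M. Karp. The probabilistic analysis of some combinatorial search algorithms. In \emph{Algorithms and Complexity}, Academic Press, 1976.
\bibitem{KVWX} P. K. Kothari, S. S. Vempala, A. S. Wein and J. Xu. Is planted coloring easier than planted clique? \emph{COLT}, 2023.
\bibitem{KZ} F. Krzakala and L. Zdeborov\'a. Hiding quiet solutions in random constraint satisfaction problems. \emph{Phys. Rev. Lett.} 102, 2009.
\bibitem{Li} Z. Li. Algorithmic contiguity from low-degree heuristic II: predicting detection-recovery gaps. arXiv:2604.17410, 2026.
\bibitem{Mas} L. Massouli\'e. Community detection thresholds and the weak Ramanujan property. \emph{STOC}, 2014.
\bibitem{Moore} C. Moore. The computer science and physics of community detection: landscapes, phase transitions, and hardness. arXiv:1702.00467, 2017.
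\bibitem{MNS15} E. Mossel, J. Neeman and A. Sly. Reconstruction and estimation in the planted partition model. \emph{Probab. Theory Related Fields} 162, 2015.
\bibitem{MNS16} E. Mossel, J. Neeman and A. Sly. Belief propagation, robust reconstruction and optimal recovery of block models. \emph{Ann. Appl. Probab.} 26, 2016.
\bibitem{MNS18} E. Mossel, J. Neeman and A. Sly. A proof of the block model threshold conjecture. \emph{Combinatorica} 38, 2018.
\bibitem{MSS} E. Mossel, A. Sly and Y. Sohn. Exact phase transitions for stochastic block models and reconstruction on trees. \emph{STOC}, 2023.
\bibitem{OAI3} OpenAI. The exact reconstruction threshold for the three-state symmetric channel. Preprint, \texttt{github.com/openai/math}, 2026.
\bibitem{OAI4} OpenAI. The reconstruction threshold for the ferromagnetic four-state Potts model. Preprint, \texttt{github.com/openai/math}, 2026.
\bibitem{RV} M. Rahman and B. Vir\'ag. Local algorithms for independent sets are half-optimal. \emph{Ann. Probab.} 45, 2017.
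\bibitem{SW} Y. Sohn and A. S. Wein. Sharp phase transitions in estimation with low-degree polynomials. \emph{STOC}, 2025.
\bibitem{TTV} L. Trevisan, M. Tulsiani and S. Vadhan. Regularity, boosting, and efficiently simulating every high-entropy distribution. \emph{CCC}, 2009.
\bibitem{Wein} A. S. Wein. Optimal low-degree hardness of maximum independent set. arXiv:2010.06563, 2020.
\end{thebibliography}

\end{document}
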